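\documentclass[12pt,a4paper]{amsart}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\title[Regular coefficients and arbitrary growth]{Arbitrary growth of solutions of linear
differential equations with coefficients of completely regular growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34M10, 34M05, 34M03, 30D15}
\keywords{Entire function, linear differential equation, completely regular growth,
Stieltjes equilibrium}

\begin{document}

\begin{abstract}
We show that the growth of any transcendental entire function of finite order can be
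imitated by a solution of $f''+Af'+Bf=0$, where $A$ and $B$ have completely regular
growth and any prescribed positive order. We also show that every entire function $A$ of
completely regular growth occurs as a coefficient in a counterexample to a question of
Gol'dberg and Ostrovskii, with a solution of any prescribed positive order.
\end{abstract}

\maketitle

\section{Introduction and results}
Let $f$ be an entire function of order $\rho\in(0,\infty)$. Following Levin and Pfluger,
one says that $f$ has \emph{completely regular growth}, with \emph{indicator}
$h\not\equiv0$, if
\begin{equation}\label{crg}
\log|f(re^{i\theta})|=(h(\theta)+o(1))r^\rho
\end{equation}
as $r\to\infty$ outside exceptional disks $D(\zeta_j,r_j)$ for which
$\sum_{|\zeta_j|\leq r}r_j=o(r)$. The possible indicators are the $2\pi$-periodic,
$\rho$-trigonometrically convex functions $h\not\equiv0$; see
\cite[Chapters I--III]{Levin}. The order and the lower order of such a function $f$
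coincide, also if a proximate order is allowed in~\eqref{crg}.

Petrenko \cite{Petrenko} and Steinmetz \cite{Steinmetz} proved that the transcendental
solutions of
\begin{equation}\label{eqn}
f^{(n)}+a_{n-1}f^{(n-1)}+\dots+a_0f=0
\end{equation}
have completely regular growth when the $a_j$ are polynomials. Gol'dberg and Ostrovskii
(\cite[Problem 16.2]{Havin}, \cite[Question 5.5]{Gundersen}) asked whether this persists
for transcendental solutions of finite order when the $a_j$ have completely regular
growth. Partial results are given in \cite{HLTW}. Li \cite{Li} has given an affirmative
answer for exponential polynomial coefficients, a case proposed in \cite[Problem~5]{HITW}.

In general the answer is negative. Bergweiler \cite{Bergweiler} considered canonical
products $f$ of order $\sigma<1$ with simple zeros $z_k$ for which
$f''(z_k)/f'(z_k)^2$ is bounded. He showed that for every $\rho>\sigma$ such a function
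satisfies an equation
\begin{equation}\label{eq2}
f''+Af'+Bf=0
\end{equation}
where $A$ and $B$ have order $\rho$ and completely regular growth, and he gave examples
with $0<\sigma<1$ and lower order~$0$. The condition $\rho>\sigma$ is essential for this
construction, since the irregular terms in $A$ and $B$ are hidden behind terms of larger
order. This leaves open how irregular a solution can be, whether an irregular solution
can grow faster than the coefficients, and which coefficients can occur.

Our first result says that regularity of the coefficients imposes no restriction on the
growth of a solution, however small their order is. The notation of Nevanlinna theory is
that of \cite{GO}.

\begin{theorem}\label{thm1}
Let $\rho>0$ and let $h$ be a positive, $2\pi$-periodic, $\rho$-trigonometrically convex
function. There is an entire function $A$ of order $\rho$ and completely regular growth,
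with indicator $h$, which has the following property.

For every transcendental entire function $g$ of finite order there is an entire function
$B$ of order $\rho$ and completely regular growth, with indicator $h$, such that
\eqref{eq2} has a solution $f$ satisfying
\begin{equation}\label{approx}
\int_0^{2\pi}\bigl|\log|f(re^{i\theta})|-\log|g(re^{i\theta})|\bigr|\,d\theta
=o(T(2r,g))
\end{equation}
as $r\to\infty$. Moreover, $f$ has the same order and the same lower order as $g$.
\end{theorem}

\begin{corollary}\label{cor}
Let $n\geq2$, $\rho>0$, $0<\sigma<\infty$ and $0\leq\lambda\leq\sigma$. There is an
equation \eqref{eqn}, all of whose coefficients have order $\rho$ and completely regular
growth, with a solution of order $\sigma$ and lower order $\lambda$ which is not of
completely regular growth with respect to any proximate order.
\end{corollary}

The case $n=1$ has to be excluded, since then a solution of finite order has the form
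$ce^{Q}$ with a polynomial~$Q$.

Next we prescribe $A$. If $A$ is a polynomial and \eqref{eq2} has a solution
$f\not\equiv 0$ of finite order, then $B$ is a polynomial by the lemma on the logarithmic
derivative, and the theorem of Petrenko and Steinmetz applies. There is no other
obstruction.

\begin{theorem}\label{thm2}
Let $A$ be any transcendental entire function and let $0<\sigma<\infty$. There is an
entire function $B$ with $T(r,B)\leq T(r,A)+O(\log r)$ such that \eqref{eq2} has a
solution of order $\sigma$ and lower order less than $\sigma$.

If $A$ has order $\rho$ and completely regular growth, with indicator $h$, then $B$ can be
chosen of order $\rho$ and completely regular growth, with indicator $\max\{h,0\}$.
\end{theorem}

Thus the theorem of Petrenko and Steinmetz fails in every growth class of coefficients
that contains a transcendental function. The choice $A(z)=e^z$ shows that in the result of
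Li it is not enough that $A$ is an exponential polynomial and $B$ has completely regular
growth.

Finally, we determine which functions are themselves solutions. For an entire function $f$
with simple zeros $z_k$ put
\[
\tau(f)=\limsup_{k\to\infty}\frac{\log^+\log^+|f''(z_k)/f'(z_k)^2|}{\log|z_k|},
\]
with $\tau(f)=0$ if there are only finitely many zeros.

\begin{theorem}\label{thm3}
Let $f$ be a transcendental entire function of finite order $\sigma$. Then $f$ satisfies
an equation \eqref{eq2} with coefficients of completely regular growth if and only if its
zeros are simple and $\tau(f)<\infty$. In this case the order $\rho$ of $A$ and $B$ may be
any number greater than $\max\{\sigma,\tau(f)\}$. Conversely, if $f$ satisfies \eqref{eq2}
with entire coefficients of order at most $\rho$, then $\tau(f)\leq\rho+\sigma$.
\end{theorem}

The proof of Theorem~\ref{thm3} follows the interpolation method of \cite{Bergweiler}.
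For Theorems~\ref{thm1} and~\ref{thm2} we reverse the point of view: we fix $A$ and solve
for the zeros of $f$. As in Stieltjes' electrostatic interpretation of the zeros of the
classical orthogonal polynomials \cite[\S6.7]{Szego}, these zeros have to be in
equilibrium in the field $A$. It turns out that a transcendental field can hold very many
zeros in a small region. The model is the Hermite polynomial $H_N(\sqrt{K}z)$, which
solves $y''-2Kzy'+2KNy=0$ and whose $N$ zeros are close to $0$ when $K$ is large.

\section{Lemmas}
Throughout, $c$ and $C$ denote positive constants which may change from line to line.
For an entire function $a$ and distinct points $z_1,\dots,z_N$ put
\[
\Phi^a_j=2\sum_{l\neq j}\frac{1}{z_j-z_l}+a(z_j)\qquad(1\leq j\leq N).
\]
If $P(z)=\prod_j(z-z_j)$, then $\Phi_j^a=P''(z_j)/P'(z_j)+a(z_j)$. For every function
$\psi$,
\begin{equation}\label{loop}
\sum_j\psi(z_j)\Phi_j^a=\sum_{j\neq l}\frac{\psi(z_j)-\psi(z_l)}{z_j-z_l}
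+\sum_j\psi(z_j)a(z_j),
\end{equation}
where the middle sum is over ordered pairs. Identities of this type are familiar from the
theory of critical measures \cite{MR}. We combine \eqref{loop} with an iteration in the
manner of De Giorgi.

\begin{lemma}\label{excl}
Suppose that $|\Phi_j^a|\leq M$ for all $j$ and that $|a|\geq200(N/\eta+M)$ in
$D(\zeta,\eta)$. Then $\zeta$ is not one of the points $z_j$.
\end{lemma}

\begin{proof}
After an affine change of variable, $\zeta=0$ and $\eta=1$. Put $\mu=200(N+M)$ and let
$n_k$ be the number of points $z_j$ in $U_k=D(0,2^{-k})$. It suffices to prove that
$n_k\leq4^{-k}N$ for all $k\geq0$. Suppose that $n_s\leq 4^{-s}N$ for $0\leq s\leq k$.

Let $\chi(z)=\min\{1,\max\{0,3-2^{k+2}|z|\}\}$ and $\psi=\chi/a$. Then $\chi=1$ in
$U_{k+1}$, the function $\psi$ is supported in $|z|\leq\frac34 2^{-k}$, and
$|\psi|\leq1/\mu$. By Cauchy's estimate for $1/a$, the Lipschitz constant of $\psi$ is at
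most $2^{k+3}/\mu$. If $\psi(z_j)\neq0$ and $z_l\notin U_k$, then $|z_j-z_l|\geq|z_l|/4$.
Also,
\[
\sum_{z_l\notin U_k}\frac1{|z_l|}\leq N+\sum_{s<k}2^{s+1}n_s\leq5N.
\]
Hence \eqref{loop} gives
\[
n_{k+1}\leq\sum_j\chi(z_j)\leq\frac{Mn_k+2^{k+3}n_k^2+40Nn_k}{\mu}
\leq\frac{M+48N}{\mu}\,n_k\leq\frac{n_k}{4}.\qedhere
\]
\end{proof}

Let $D$ be a bounded domain, $N\in\N$ and $M\geq0$. We say that $a$ is \emph{confining}
for $(D,N,M)$ if there are no distinct points $z_1,\dots,z_N\in\overline D$, at least one
of them on $\partial D$, with $|\Phi^a_j|\leq M$ for all $j$. Let $\Omega$ be the set of
points in $D^N$ with distinct coordinates.

If $(a_s)_{0\leq s\leq1}$ is a continuous family of confining functions, then
\begin{equation}\label{compact}
\{(s,z)\in[0,1]\times\Omega\colon|\Phi_j^{a_s}(z)|\leq M\text{ for all }j\}
\quad\text{is compact.}
\end{equation}
Indeed, consider a sequence in this set which converges in $[0,1]\times\overline D^N$, and
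suppose that exactly $\nu\geq2$ coordinates tend to the same point $\zeta$. Apply
\eqref{loop} with a function $\psi$ which equals $z-\zeta$ near $\zeta$ and vanishes near
the limits of the other coordinates. The middle sum tends to $\nu(\nu-1)$ while the other
two sums tend to $0$, a contradiction. So the limit has distinct coordinates, and none of
them is on $\partial D$ because the functions are confining.

Therefore, for confining $a$, the Brouwer degree of
$\Phi^a=(\Phi^a_1,\dots,\Phi^a_N)\colon\Omega\to\C^N$ over $0$ is defined, and it is
constant in continuous families of confining functions. A compact analytic subset of
$\Omega$ is finite \cite[Theorem 14.3.1]{Rudin}, and an isolated zero of a holomorphic map
has positive index \cite{Lloyd}. So the degree is positive if and only if $\Phi^a$ has a
zero in $\Omega$.

We call $(D,N,M)$ a \emph{trap} for $a$ if $a$ is confining and this degree is positive.
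A trap remains a trap if $M$ is decreased. Under a substitution $z=z_0+\delta\zeta$, traps
for $a$ correspond to traps for $\delta a(z_0+\delta\zeta)$, with $M$ replaced by
$|\delta|M$. We need two kinds of traps.

\begin{lemma}\label{trap1}
Suppose that $a$ has a zero in $D$ and that $|a|\geq400(N/\eta+M)$ in the
$\eta$-neighborhood of $\partial D$. Then $(D,N,M)$ is a trap for $a$.
\end{lemma}

\begin{proof}
Choose a small $b$ which is not a critical value of $a$. Then $a-b$ has a simple zero
$\zeta\in D$. By Lemma~\ref{excl}, the functions $a-sb$ with $0\leq s\leq1$ and
$a_t=(a-b)/t^2$ with $0<t\leq1$ are confining. It thus suffices to find a zero of
$\Phi^{a_t}$ for small~$t$. Put $z_j=\zeta+\beta tx_j$, where $\beta^2a'(\zeta)=-2$.
As $t\to0$,
\[
\beta t\,\Phi_j^{a_t}(z)\to2\sum_{l\neq j}\frac1{x_j-x_l}-2x_j
\]
locally uniformly on the set of $x\in\C^N$ with distinct coordinates. The limit vanishes
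for all $j$ precisely when $P(y)=\prod_j(y-x_j)$ satisfies $P''-2yP'+2NP=0$, that is, when
the $x_j$ are the $N$ simple zeros of the Hermite polynomial $H_N$. Hence the limit map
has an isolated zero. Its index is positive, so $\Phi^{a_t}$ has a zero in $\Omega$ for
small~$t$.
\end{proof}

\begin{lemma}\label{trap2}
There are a rectangle $D$ and $\varepsilon>0$ with the following property. If $N\geq2$ and
$|a(z)/N-e^z|\leq\varepsilon$ in the $1$-neighborhood of $D$, then $(D,N,\varepsilon N)$ is
a trap for~$a$.
\end{lemma}

\begin{proof}
Let $D=\{z\colon-R<\re z<9,\ |\im z|<3\pi/2\}$ and $\varepsilon=e^{-R}/3$, where $R$ is a
large absolute constant. Put $a_s=a-sN$ for $0\leq s\leq1000$. In the $1$-neighborhood of
$\partial D$ we have $|e^z-1000|\geq1000\cos1>540$, and $e^z-1000$ has a zero in $D$. By
Rouch\'e's theorem and Lemma~\ref{trap1}, $(D,N,\varepsilon N)$ is a trap for $a_{1000}$.
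It remains to show that all $a_s$ are confining.

Let $z_1,\dots,z_N\in\overline D$ be distinct, with $|\Phi_j^{a_s}|\leq\varepsilon N$ for
all $j$. Then
\begin{equation}\label{expo}
\Bigl|\frac2N\sum_{l\neq j}\frac1{z_j-z_l}+e^{z_j}-s\Bigr|\leq2\varepsilon
\qquad(1\leq j\leq N).
\end{equation}
No $z_j$ lies on the right side of $D$, by Lemma~\ref{excl} with $\eta=1$, since
$e^8>2900$. If $z_j$ lies on the upper side, then $\im(1/(z_j-z_l))\leq0$ and
$\im e^{z_j}\leq-e^{-R}$, contradicting~\eqref{expo}. The lower side is symmetric.

Suppose that $z_j$ lies on the left side. Since $\diam D\leq2R$, taking real parts in
\eqref{expo} gives
\[
\frac1{2R^2N}\sum_l(\re z_l+R)+s\leq2e^{-R}.
\]
As $e^x\leq e^{-R}+e^9(x+R)$ for $-R\leq x\leq9$, it follows that
$s+N^{-1}\sum_l|e^{z_l}|=O(R^2e^{-R})$. Now multiply the $j$-th expression in \eqref{expo}
by $z_j$ and average over $j$. The double sum contributes $(N-1)/N$. Hence
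$1/2\leq(N-1)/N=O(R^3e^{-R})$, which is false for large~$R$.
\end{proof}

The next lemma allows us to fill infinitely many traps simultaneously.

\begin{lemma}\label{fill}
Let $(D_k,N_k,M_k)$ be a sequence of traps for $A$, where the $\overline D_k$ are disjoint
and tend to $\infty$. Give $X=\prod_k\overline D_k^{\,N_k}$ the product topology. Let
$f_x$, $x\in X$, be entire functions depending continuously on $x$, such that the zeros of
$f_x$, counted with multiplicity, are the coordinates $z_{kj}$ of $x$. Write
$f_x(z)=G_k(z)\prod_{j=1}^{N_k}(z-z_{kj})$, and suppose that
\begin{equation}\label{ext}
|G_k'/G_k|\leq M_k/2\quad\text{on }\overline D_k
\end{equation}
for all $k$ and $x$. Then for some $x\in X$ the function $f=f_x$ has only simple zeros,
and $B=-(f''+Af')/f$ is entire.
\end{lemma}

\begin{proof}
If the coordinates of $x$ are distinct, then $f_x''+Af_x'$ vanishes at $z_{kj}$ if and
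only if
\begin{equation}\label{system}
\Phi_j^A(z_{k1},\dots,z_{kN_k})+e_{kj}(x)=0,\qquad
e_{kj}(x)=2\frac{G_k'(z_{kj})}{G_k(z_{kj})}.
\end{equation}
Here $e_{kj}$ is continuous and $|e_{kj}|\leq M_k$. Let $\Omega_k$ be the set $\Omega$
belonging to $D_k$ and $N_k$. By \eqref{compact}, the subset $K_k$ of $\Omega_k$ where
$|\Phi_j^A|\leq M_k$ for all $j$ is compact.

Fix $n$, fix the coordinates with $k>n$ arbitrarily, and consider the equations
\eqref{system} with $k\leq n$ on $\Omega_1\times\dots\times\Omega_n$. If $e_{kj}$ is
replaced by $se_{kj}$ with $0\leq s\leq1$, all solutions lie in
$K_1\times\dots\times K_n$. For $s=0$ the degree is a product of positive degrees. Hence
there is a solution $x^{(n)}$ for $s=1$. Any limit point $x$ of $(x^{(n)})$ lies in
$\prod_kK_k$ and satisfies \eqref{system} for all $k$ and~$j$.
\end{proof}

If $f$ has finite order and $w=f'/f$, then the function $B$ of Lemma~\ref{fill} satisfies
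\begin{equation}\label{B}
B=-(w'+w^2+Aw)=-w\Bigl(A+\frac{f''}{f'}\Bigr),\qquad T(r,B)\leq T(r,A)+O(\log r),
\end{equation}
by the lemma on the logarithmic derivative. To see that $B$ grows regularly we use two
known results, \cite[Theorem 4.1.9]{Hormander} and Azarin's criterion
\cite{Azarin1,Azarin2}.

\begin{lemma}\label{hor}
Let $(v_n)$ be a sequence of subharmonic functions in a domain $Y$, locally uniformly
bounded above, whose maxima over some compact subset of $Y$ are bounded below. Then a
subsequence converges in $L^1_{\rm loc}(Y)$ to a subharmonic function $v$, and along this
subsequence $\limsup\max_Kv_n\leq\max_Kv$ for every compact $K\subset Y$.
\end{lemma}

\begin{lemma}\label{aza}
Let $\varphi$ be entire with $T(r,\varphi)=O(r^\rho)$, and let $h\not\equiv0$ be
continuous. Then $\varphi$ has order $\rho$ and completely regular growth, with indicator
$h$, if and only if $t^{-\rho}\log|\varphi(tz)|\to|z|^\rho h(\arg z)$ in
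$L^1_{\rm loc}(\C)$ as $t\to\infty$.
\end{lemma}

For meromorphic $\varphi$ we write $\varphi\simeq h$ if this convergence holds in measure
on compact sets. By Lemma~\ref{hor}, it suffices in Lemma~\ref{aza} to check that
$\varphi\simeq h$. We also put
\[
\Delta(r,\varphi)=m(r,\varphi)+m(r,1/\varphi)
=\frac1{2\pi}\int_0^{2\pi}\bigl|\log|\varphi(re^{i\theta})|\bigr|\,d\theta .
\]
If $\Delta(r,\varphi)=o(r^\rho)$, then $\varphi\simeq0$. If $\varphi\simeq h>0$ and
$m(r,\psi)=o(r^\rho)$, then $\varphi+\psi\simeq h$.

\section{Proofs of Theorem~\ref{thm1} and Corollary~\ref{cor}}
We first move the zeros of $g$ to a sparse set of zeros of $A$, while nearly preserving
many local moments. Matching moments is a standard device in the approximation of
subharmonic functions; see, for example, \cite{Yul}. The resulting multiple zeros are
then split by Lemma~\ref{fill}. We will use that
\begin{equation}\label{pair}
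\Delta\Bigl(r,\frac{1-z/\zeta}{1-z/\zeta'}\Bigr)\leq C\Bigl|1-\frac{\zeta'}{\zeta}\Bigr|^{1/2}
\qquad\text{for } r>0,\ |\zeta-\zeta'|\leq|\zeta|/2 .
\end{equation}
This holds since $\log(1+x)\leq\sqrt x$ and since the mean of $|z-\zeta|^{-1/2}$ over
$|z|=r$ is at most $C|\zeta|^{-1/2}$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{Step 1: Construction of $A$.}
Let $H$ be an entire function of order $\rho$ and completely regular growth with indicator
$h$. To its exceptional disks we add the disks of radius $(1+|\zeta|)^{-\rho-1}$ about its
zeros $\zeta$. By Hadamard's factorization there is $K_0>0$ such that $H'/H=O(|b|^{K_0})$
in $D(b,|b|^{-K_0})$ for all large $b$ outside the exceptional disks. For such $b$ we thus
have
\begin{equation}\label{Hlow}
\log|H(z)|\geq c|b|^\rho\qquad\text{for }|z-b|<|b|^{-K_0}.
\end{equation}
For $q\geq q_0$, with $q_0$ large, choose integers $L_q\geq10$ with $L_q\to\infty$ and
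$2^{L_q}\leq q$ such that the radii of the exceptional disks meeting $D(0,2^{q+2})$ have
sum at most $2^{q-L_q}$.

For each $\ell$ with $10\leq\ell\leq L_q$, partition $W_q=\{z\colon2^q\leq|z|<2^{q+1}\}$
into $O(4^\ell)$ sets of diameter at most $2^{q-\ell}$, called \emph{cells of level}
$\ell$. For each cell $S$ choose $a=a_S\in S$ and $s\in[3\cdot2^{q-\ell},6\cdot2^{q-\ell}]$
such that the circle $|z-a|=s$ misses the exceptional disks. The \emph{nodes} of $S$ are
the points
\[
b_l=a+s\omega_l,\qquad\omega_l=e^{i\alpha}e^{2\pi il/(2q+1)}\qquad(0\leq l\leq2q).
\]
For each $q$ there are $O(q^3)$ nodes in all. We choose the angles $\alpha$ successively,
in order of increasing $q$, such that any two nodes have distance at least $1$. This is
possible because $s\geq2^q/q$, so that each of the $O(q^4)$ earlier nodes excludes a set
of angles of measure $O(q^22^{-q})$.

The number of nodes in $|z|\leq r$ is $O(\log^4r)$. So the product
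$\Pi(z)=\prod_b(1-z/b)$ over all nodes has order $0$, and $A=H\Pi$ has completely regular
growth with indicator~$h$. Fix $K>K_0$, and let $b$ be a large node and
$\frac12|b|^{-K}\leq|z-b|\leq2|b|^{-K}$. Each node $b'$ with $|b'|\leq2|z|$ contributes at
least $-C\log|b|$ to $\log|\Pi(z)|$, and the other nodes together contribute
$O(\log^3|b|)$. Thus $\log|\Pi(z)|\geq-C\log^5|b|$, and \eqref{Hlow} yields
\begin{equation}\label{Alow}
\log|A(z)|\geq c|b|^\rho\qquad\text{for }\tfrac12|b|^{-K}\leq|z-b|\leq2|b|^{-K}.
\end{equation}

\emph{Step 2: Moving the zeros of $g$ to the nodes.}
If $g=Pe^Q$ with polynomials $P$ and $Q$, we take $f=e^Q$ and $B=-Q'A-Q''-(Q')^2$. So
assume that $g$ has infinitely many zeros. Since $T(r,g)/\log r\to\infty$, there is a
nondecreasing sequence of integers $\ell_q\to\infty$ with $10\leq\ell_q\leq L_q$ and
$\ell_{q+2}\leq\ell_q+1$ such that $\varepsilon_q=2^{-\ell_q}$ satisfies
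\begin{equation}\label{slow}
q/\varepsilon_q=o(T(2^q,g)).
\end{equation}
In $W_q$ we now use only the cells of level $\ell_q$.

Let $S\subset W_q$ be such a cell, and let $\zeta_j=a+sx_j$, $1\leq j\leq\nu$, be the zeros
of $g$ in $S$, counted with multiplicity. As $|x_j|\leq1/3$, the numbers
\[
y_l=\frac1{2q+1}\sum_{j=1}^\nu\Bigl(1+2\re\sum_{n=1}^q(x_j\overline{\omega_l})^n\Bigr)
\]
are nonnegative. They satisfy $\sum_ly_l\omega_l^n=\sum_jx_j^n$ for $0\leq n\leq q$. Hence
$\sum_ly_lP(b_l)=\sum_jP(\zeta_j)$ for all polynomials $P$ of degree at most $q$. Choose
integers $\nu_l\geq0$ with $|\nu_l-y_l|<1$ and $\sum_l\nu_l=\nu$, and put
\[
R_S(z)=\prod_l\Bigl(1-\frac z{b_l}\Bigr)^{\nu_l}\Big/\prod_j\Bigl(1-\frac z{\zeta_j}\Bigr).
\]

Suppose first that $|z|\leq r\leq2|a|/3$. The function $U(\zeta)=\log(1-z/\zeta)$ is
holomorphic in $D(a,|a|/4)$ and bounded there by $Cr/2^q$. In $|\zeta-a|\leq s$ it differs
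from $U(a)$ by at most $C\varepsilon_qr/2^q$, and from its Taylor polynomial of degree $q$
by at most $C(24\varepsilon_q)^qr/2^q$. Since
\[
\log R_S(z)=\sum_l(\nu_l-y_l)(U(b_l)-U(a))+\sum_ly_lU(b_l)-\sum_jU(\zeta_j),
\]
we obtain $|\log R_S(z)|\leq C(q\varepsilon_q+\nu(24\varepsilon_q)^q)\,r/2^q$. There are
$O(\varepsilon_q^{-2})$ cells in $W_q$, and $n(2^{q+1},1/g)(24\varepsilon_q)^q\to0$ because
$g$ has finite order. Let $n$ be the least integer with $2^n\geq3r/4$. Using
$\ell_{q+2}\leq\ell_q+1$ and \eqref{slow} we find that
\begin{equation}\label{far}
\sum_{|a_S|\geq3r/2}\ \max_{|z|\leq r}|\log R_S(z)|
\leq C\sum_{q\geq n}2^{n-q}\frac q{\varepsilon_q}\leq C\frac n{\varepsilon_n}=o(T(2r,g)).
\end{equation}
For the remaining cells we pair the zeros and poles of $R_S$ arbitrarily. Then
\eqref{pair} gives $\Delta(r,R_S)\leq C\nu\varepsilon_q^{1/2}$, and hence
\begin{equation}\label{near}
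\sum_{|a_S|<3r/2}\Delta(r,R_S)=o(n(8r/5,1/g))=o(T(2r,g)).
\end{equation}
Let $P_0$ be a polynomial whose zeros are those of $g$ in $|z|<2^{q_0}$. By \eqref{far}
and \eqref{near}, the function $F=(g/P_0)\prod_SR_S$ is entire, all its zeros are nodes,
and
\begin{equation}\label{Fg}
\Delta(r,F/g)=o(T(2r,g)).
\end{equation}
In particular, $F$ has finite order.

\emph{Step 3: Construction of $f$.}
Let $c_1,c_2,\dots$ be the distinct zeros of $F$, ordered by modulus, and let $N_k$ be the
multiplicity of $c_k$. Since $|c_k-c_l|\geq1$ for $k\neq l$, Hadamard's factorization gives
$L>0$ such that
\[
\Bigl|\frac{F'(z)}{F(z)}-\frac{N_k}{z-c_k}\Bigr|+2\sum_{l<k}N_l+1\leq|c_k|^L
\qquad\text{for }|z-c_k|\leq\tfrac14
\]
and large $k$. Choose $K>\max\{K_0,L+1\}$ so large that the numbers $\delta_k=|c_k|^{-K}$
satisfy $\sum_kN_k\delta_k^{1/2}<\infty$, and put $D_k=D(c_k,\delta_k)$. By \eqref{Alow}
and Lemma~\ref{trap1} with $\eta=\delta_k/2$, there is $k_0$ such that
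$(D_k,N_k,2|c_k|^L)$ is a trap for $A$ for all $k\geq k_0$. For $z_{kj}\in\overline D_k$
put
\[
f_x(z)=F(z)\prod_{k<k_0}\Bigl(1-\frac z{c_k}\Bigr)^{-N_k}
\prod_{k\geq k_0}\prod_{j=1}^{N_k}\frac{1-z/z_{kj}}{1-z/c_k}.
\]
The product converges uniformly with respect to $x$, so $f_x$ is an entire function which
depends continuously on $x$. In the notation of Lemma~\ref{fill},
\[
\frac{G_k'}{G_k}=\frac{F'}{F}-\frac{N_k}{z-c_k}-\sum_{l<k_0}\frac{N_l}{z-c_l}
+\sum_{\substack{l\geq k_0\\ l\neq k}}\sum_{j}\Bigl(\frac1{z-z_{lj}}-\frac1{z-c_l}\Bigr).
\]
If $k_0$ is large and $|z-c_k|\leq1/4$, then the last sum is bounded by
$4\sum_{l\geq k_0}N_l\delta_l\leq1$, and thus $|G_k'/G_k|\leq|c_k|^L$. Lemma~\ref{fill} now
provides $f=f_x$ and an entire function $B$ satisfying~\eqref{eq2}. By \eqref{pair} we have
$\Delta(r,f/F)=O(\log r)$. Together with \eqref{Fg} this proves~\eqref{approx}.

It follows that $T(r,f)=T(r,g)+o(T(2r,g))$. So the order and the lower order of $f$ do not
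exceed those of $g$. Conversely, let $0<\varepsilon<1$. Since $g$ has finite order, there
is $C_\varepsilon$ such that for all large $R$ the interval $[R^{1-\varepsilon},R]$ contains
some $r$ with $T(2r,g)\leq C_\varepsilon T(r,g)$. Then
$T(R,f)\geq T(r,f)\geq\frac12T(R^{1-\varepsilon},g)$, which gives the opposite
inequalities.

\emph{Step 4: Regularity of $B$.}
Let $w=f'/f$. For $|z-c_k|=4\delta_k$ and $k\geq k_0$ we have
\[
\Bigl|w(z)-\frac{N_k}{z-c_k}\Bigr|\leq\frac{N_k}{12\delta_k}+|c_k|^L<\frac{N_k}{4\delta_k}.
\]
By Rouch\'e's theorem, $f'$ has $N_k-1$ zeros in $D(c_k,4\delta_k)$. Pairing them with zeros
of $f$ in $D_k$ we obtain
\[
N(r,1/f)-N(r,1/f')\leq\sum_{|c_k|\leq2r}\log r+C\sum_kN_k\delta_k=O(\log^5r).
\]
Jensen's formula and $m(r,w)=O(\log r)$ now give $\Delta(r,w)=O(\log^5r)$. Thus $w\simeq0$.
Since $h>0$, we also have $A+f''/f'\simeq h$. By \eqref{B} and Lemma~\ref{aza}, $B$ has
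order $\rho$ and completely regular growth, with indicator~$h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $\lambda<\sigma$, apply Theorem~\ref{thm1} with $h\equiv1$ and any $g$ of order $\sigma$
and lower order $\lambda$. If $\lambda=\sigma$, put
$\phi(r)=r^\sigma(1+\varepsilon\sin\log r)$. For small $\varepsilon>0$ this function is
increasing and convex in $\log r$, and $\phi(r)/\log r\to\infty$. By a theorem of Clunie
\cite{Clunie}, these properties imply that $T(r,g)\sim\phi(r)$ for some entire function
$g$. The solution given by Theorem~\ref{thm1} then satisfies $T(r,f)\sim\phi(r)$, so
$T(e^\pi r,f)/T(r,f)$ has no limit. For a function of completely regular growth, with
respect to any proximate order, this limit exists. This settles the case $n=2$.

For $n\geq3$ we note that $f$ also satisfies
\[
\sum_{k=0}^{n-2}A^{2(n-2-k)}\frac{d^k}{dz^k}\bigl(f''+Af'+Bf\bigr)=0 .
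\]
This equation has the form \eqref{eqn}, with $T(r,a_j)=O(r^\rho)$. We have $A\simeq1$ and
$B\simeq1$, and derivatives of $A$ and $B$ are controlled by the lemma on the logarithmic
derivative. So each coefficient has one dominant term. It is $A^{2n-4}B$ for $a_0$, it is
$A^{2n-3}$ for $a_1$, and it is $A^{2(n-j)}$ for $a_j$ with $j\geq2$. Hence
$a_0\simeq2n-3$, $a_1\simeq2n-3$ and $a_j\simeq2(n-j)$ for $j\geq2$, and Lemma~\ref{aza}
applies.
\end{proof}

\section{Proofs of Theorems~\ref{thm2} and~\ref{thm3}}
To find traps for an arbitrary transcendental function we use a case of the
Zalcman--Pang lemma \cite{Zalcman}, whose short proof we recall. Here
$a^\#=|a'|/(1+|a|^2)$.

\begin{lemma}\label{pang}
Let $(a_n)$ be a sequence of holomorphic functions in a domain $Y$ which is not normal.
After passing to a subsequence, there are points $z_n$ in a compact subset of $Y$ and
positive numbers $\eta_n\to0$ such that $\eta_na_n(z_n+\eta_n\zeta)$ converges locally
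uniformly to a nonconstant entire function $G$ for which $G^\#$ is bounded.
\end{lemma}

\begin{proof}
By Marty's criterion we may assume that $\max_V d^2a_n^\#\to\infty$, where $V\subset Y$ is
a closed disk of radius at most $1$ and $d(z)$ is the distance from $z$ to $\partial V$.
For $0\leq s\leq1$ put
\[
J_n(s,z)=\frac{s^2d(z)^2|a_n'(z)|}{1+s^2d(z)^2|a_n(z)|^2}\geq s^2d(z)^2a_n^\#(z).
\]
For large $n$ there are $s_n$ and $z_n$ with $J_n(s_n,z_n)=\max_VJ_n(s_n,\cdot)=1$, and
$s_n\to0$. Let $\eta_n=s_nd(z_n)$. Then $d(z_n+\eta_n\zeta)/d(z_n)\to1$ locally uniformly.
So the rescaled functions have spherical derivative $1$ at $0$, and at most $1+o(1)$ on
compact sets. Another application of Marty's criterion completes the proof.
\end{proof}

Let $A$ and $\sigma$ be as in Theorem~\ref{thm2}. Put
\[
\mu(t)=t^\sigma e^{-\sqrt{\log t}},\qquad
E=\Bigl\{t>1\colon\min_{t\leq|z|\leq2t}|zA(z)|\leq1\Bigr\}.
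\]
The set $E$ is unbounded since $A$ is transcendental.

\begin{lemma}\label{traps}
Let $C_0>0$. There is a function $\varepsilon(t)\to0$ such that for every large $t\in E$
there is $\Lambda(t)\in[\mu(t)/\log t,\mu(t)/2]$ with the following property. For each
integer $N\in[\Lambda(t),2\Lambda(t)]$ there is a trap $(D,N,C_0N/t)$ for $A$ with
$\overline D\subset\{z\colon t/2<|z|<4t\}$ and $\diam D\leq\varepsilon(t)t$.
\end{lemma}

\begin{proof}
It suffices to prove this with $\varepsilon(t)$ replaced by an arbitrary constant
$\varepsilon>0$. Suppose that the conclusion fails for a sequence $t_n\to\infty$ in $E$,
and write $\mu_n=\mu(t_n)$. For $a_n(z)=t_nA(t_nz)/\mu_n$, the minimum modulus on
$1\leq|z|\leq2$ tends to $0$ while the maximum modulus tends to $\infty$. So $(a_n)$ is not
normal in $2/3<|z|<3$. By Lemma~\ref{pang} we may assume that
\[
\frac{\delta_n}{\mu_n}A(c_n+\delta_n\zeta)\to G(\zeta),
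\]
where $\frac23t_n<|c_n|<3t_n$ and $\delta_n=o(t_n)$. The substitution
$z=c_n+\delta_n\zeta$ replaces $A$ by $\mu_n(G+o(1))$ and $C_0N/t_n$ by $o(N)$. For large
$n$, domains in a fixed bounded part of the $\zeta$-plane correspond to domains with the
required position and diameter.

Suppose that $G$ has a zero. Take a disk about it whose boundary contains no zero of~$G$.
If $0<\theta\leq1/2$ is small and $n$ is large, then Lemma~\ref{trap1} applies to this disk
for all $N\leq2\theta\mu_n$. So we may take $\Lambda(t_n)=\theta\mu_n$.

Suppose that $G$ has no zeros. Since $G^\#$ is bounded, $G$ has finite order, so $G=e^Q$
with a polynomial $Q$. As $G^\#=|Q'|/2$ where $\re Q=0$, the degree of $Q$ is~$1$. After a
further affine substitution, $G(\zeta)=e^\zeta$. For $\mu_n/2\leq N\leq\mu_n$ we translate
$\zeta$ by $\log(N/\mu_n)$ and apply Lemma~\ref{trap2}. So we may take
$\Lambda(t_n)=\mu_n/2$. In both cases we have reached a contradiction.
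\end{proof}

In a sector where the indicator of $A$ is not positive, the terms of $B=-(w'+w^2+Aw)$ might
nearly cancel. The next lemma shows that this determines the number of zeros of $f$ almost
uniquely. Fix $L>0$, $\rho>0$ and a nondegenerate closed arc $\gamma$ of the unit circle.
Let $\mathcal W_t$ be the set of functions $w$ holomorphic in $t/2<|z|<2t$ such that
$|w|+|w'|\leq t^L$ there and
\[
\nu(w)=\frac1{2\pi i}\int_{|z|=t}w(z)\,dz\in\N=\{1,2,\dots\}.
\]
Let $I(t,\gamma)$ be the set of values $\nu(w)$ for those $w\in\mathcal W_t$ which satisfy
\[
|w'+w^2+Aw|\leq\exp(-t^{\rho/2})\quad\text{on }t\gamma .
\]

\begin{lemma}\label{few}
The set $I(t,\gamma)$ has $O(\log^2t)$ elements as $t\to\infty$.
\end{lemma}

\begin{proof}
For $w\in\mathcal W_t$ we have $\max_{|z|=t}|w|\geq1/t$. By Lemma~\ref{hor}, the functions
$\log|w(tz)|/\log t$ are bounded in $L^1_{\rm loc}$ of the annulus $1/2<|z|<2$, uniformly
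in $w$ and $t$. Hence $w(tz)$ has $O(\log t)$ zeros $\zeta_j$ in $2/3<|z|<3/2$. Moreover,
the harmonic function $\log|w(tz)|-\sum_j\log|z-\zeta_j|$ and its gradient are $O(\log t)$
for $1\leq|z|\leq5/4$.

Let $w_1$ and $w_2$ be as in the definition of $I(t,\gamma)$. Choose $s\in[1,5/4]$ such that
the circle $|z|=s$ has distance at least $c/\log t$ from the zeros of $w_1(tz)$ and
$w_2(tz)$. On $|z|=st$, both $\log|w_k|$ and $zw_k'/w_k$ are then $O(\log^2t)$ for $k=1,2$.
The function
\[
V=w_2(w_1'+w_1^2)-w_1(w_2'+w_2^2)
\]
is $O(t^{3L})$ in $t/2<|z|<2t$ and $O(t^L\exp(-t^{\rho/2}))$ on $t\gamma$. By the two
constants theorem, $|V|\leq\exp(-ct^{\rho/2})$ on $|z|=st$ for large $t$. Integrating
\[
w_1-w_2=\frac V{w_1w_2}-\frac{w_1'}{w_1}+\frac{w_2'}{w_2}
\]
over this circle gives $\nu(w_1)-\nu(w_2)=O(\log^2t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $p$ be the integer with $p<\sigma\leq p+1$ and put $C_0=4p8^p+4$. Choose $t_k\in E$,
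with $t_1$ large, such that
\begin{equation}\label{lac}
\log t_{k+1}\geq\log^3t_k .
\end{equation}
Choose integers $N_k\in[\Lambda(t_k),2\Lambda(t_k)]$ and traps $(D_k,N_k,C_0N_k/t_k)$
according to Lemma~\ref{traps}. Then
\begin{equation}\label{sums}
N_k=t_k^{\sigma+o(1)},\qquad\sum_{l<k}N_l\leq t_k^{o(1)},\qquad
\sum_{l>k}\frac{N_l}{t_l^{p+1}}\leq2\exp(-\log^{3/2}t_k),
\end{equation}
where $o(1)$ refers to $t_k\to\infty$. For $z_{kj}\in\overline D_k$ let $f_x$ be the
canonical product of genus $p$ with zeros $z_{kj}$. Then
\begin{equation}\label{logder}
\frac{f_x'(z)}{f_x(z)}=\sum_{l,j}\frac{(z/z_{lj})^p}{z-z_{lj}} .
\end{equation}
For $z\in\overline D_k$, the zeros with $l=k$ contribute
$\sum_j\sum_{n=0}^{p-1}z^n/z_{kj}^{n+1}$ to $G_k'/G_k$, which is bounded by
$2p8^pN_k/t_k$. By \eqref{sums}, those with $l<k$ contribute at most $t_k^{p-1+o(1)}$, and
those with $l>k$ at most $Ct_k^p\exp(-\log^{3/2}t_k)$. Each of these two bounds is less
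than $N_k/t_k$ if $t_1$ is large. So \eqref{ext} holds, and Lemma~\ref{fill} yields $f=f_x$
and an entire function $B$ satisfying \eqref{eq2}.

The zeros of $f$ have exponent of convergence $\sigma$, so $f$ has order $\sigma$, and
\eqref{B} holds. For $r_k=\exp(\log^{4/3}t_k)$, the usual estimates of the primary factors
and \eqref{sums} give
\[
\max_{|z|=r_k}\log|f(z)|\leq Cr_k^p\log r_k\sum_{l\leq k}N_l
+Cr_k^{p+1}\sum_{l>k}\frac{N_l}{t_l^{p+1}}\leq r_k^{p+o(1)}.
\]
Thus the lower order of $f$ is at most $p$. This proves the first assertion.

Suppose now that $A$ has order $\rho$ and completely regular growth, with indicator $h$,
and put $u(z)=|z|^\rho h(\arg z)$. Then $E$ contains all large $t$. For otherwise
Lemma~\ref{aza} would show that $u$ is harmonic and nonnegative in $1<|z|<2$. Then
$h''+\rho^2h=0$, so $h$ has mean value $0$, and thus $h\equiv0$. We may therefore require
equality in~\eqref{lac}.

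By trigonometric convexity, a maximal interval on which $h>0$ has length at least
$\pi/\rho$. Hence the interior of $\{z\colon u(z)\leq0\}$ consists of finitely many sectors,
possibly none. In each of them fix an arc $\gamma$ of the unit circle, and define
$I(t,\gamma)$ with $L=p+1$. Let $\mathcal T_k$ be the set of powers of $2$ in
$[16t_k,t_{k+1}/8]$. By Lemma~\ref{few}, the union of the sets $I(t,\gamma)$ over all
$t\in\mathcal T_k$ and all these arcs has $O(\log^3t_{k+1})=O(\log^9t_k)$ elements. This is
much smaller than $\Lambda(t_k)$. So we can choose the $N_k$ successively such that
$N_1+\dots+N_k$ is not in this union.

Let $f$ and $B$ be constructed with this choice, and put $w=f'/f$. By \eqref{logder}, for
each $\varepsilon>0$ we have
\begin{equation}\label{wup}
w(z)=O(|z|^p)\qquad\text{if }|z-z_{lj}|\geq\varepsilon|z_{lj}|\text{ for all }l,j.
\end{equation}
For large $k$ and $t\in\mathcal T_k$ this applies in $t/3<|z|<3t$. Thus $w\in\mathcal W_t$
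and $\nu(w)=N_1+\dots+N_k$. It follows that
\begin{equation}\label{Blow}
\max_{t\gamma}|B|>\exp(-t^{\rho/2})
\end{equation}
for each of the arcs $\gamma$ and all large $t\in\bigcup_k\mathcal T_k$.

By \eqref{B} we have $B\not\equiv0$ and $T(r,B)=O(r^\rho)$. In view of Lemmas~\ref{hor}
and~\ref{aza}, it remains to show that if $s_n\to\infty$ and $s_n^{-\rho}\log|B(s_nz)|$
tends to a subharmonic function $v$ in $L^1_{\rm loc}(\C)$, then $v=\max\{u,0\}$ almost
everywhere.

Since $t_{k+1}/t_k\to\infty$ and $\diam D_k=o(t_k)$, we may assume that the zeros of
$f(s_nz)$ accumulate at no point of $\C\setminus\{0\}$, except possibly at one point $z_0$.
By \eqref{wup}, the functions $\log|w(s_nz)|/\log s_n$ are locally uniformly bounded above
in $\C\setminus\{0,z_0\}$. By the argument principle, their maxima on a fixed circle
$|z|=r\neq|z_0|$ are bounded below. Lemma~\ref{hor} shows that
$s_n^{-\rho}\log|w(s_nz)|\to0$ in measure on compact sets. Since
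$m(r,f''/f')=O(\log r)$, we deduce from \eqref{B} that $v=u$ almost everywhere on
$\{u>0\}$, and that $v\leq0$ in each of the sectors above.

Finally, there are $s_n'\in\bigcup_k\mathcal T_k$ for which $s_n'/s_n$ is bounded away from
$0$ and $\infty$. By \eqref{Blow} and the last assertion of Lemma~\ref{hor}, $v$ takes the
value $0$ in each sector. By the maximum principle, $v$ vanishes identically there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Suppose that the zeros $z_k$ of $f$ are simple, and let
$\max\{\sigma,\tau(f)\}<\kappa<\rho$. The numbers $u_k=-f''(z_k)/f'(z_k)^2$ satisfy
$|u_k|\leq C\exp(|z_k|^\kappa)$. Put $m_k=\lceil3|z_k|^\kappa\rceil$ and
\[
A_0(z)=\sum_ku_k\Bigl(\frac z{z_k}\Bigr)^{m_k}\frac{f(z)}{z-z_k},
\]
where $(z/z_k)^{m_k}$ is read as $1$ if $z_k=0$. For $|z|\leq r$, the maximum principle
gives $|f(z)/(z-z_k)|\leq\max_{|\zeta|=r+2}|f(\zeta)|$. If $|z_k|\geq er$, then
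$|u_k(z/z_k)^{m_k}|\leq C\exp(-2|z_k|^\kappa)$, and these bounds are summable. There are
$O(r^\kappa)$ other indices, and for them this quantity is at most $\exp(Cr^\kappa\log r)$.
So $A_0$ is entire of order at most $\kappa$, and $A_0(z_k)=-f''(z_k)/f'(z_k)$. Hence
$B_0=-(f''+A_0f')/f$ is also entire of order at most $\kappa$.

As in \cite{Bergweiler}, we put $A=A_0+Hf$ and $B=B_0-Hf'$, where $H$ has order $\rho$ and
completely regular growth with indicator $1$. Then \eqref{eq2} holds, $A\simeq1$ and
$B\simeq1$. By Lemma~\ref{aza}, $A$ and $B$ have order $\rho$ and completely regular
growth.

Conversely, suppose that $f$ satisfies \eqref{eq2} with entire coefficients of order at
most~$\rho$. The zeros of $f$ are simple by the uniqueness theorem. Fix $\varepsilon>0$, let
$r=|z_k|$ be large and put $\delta=\exp(-r^{\rho+\varepsilon})$. Denote by $M_k(s)$ the
maximum of $|f|$ on $|z-z_k|=s$. Since $1+|A|+|B|\leq1/\delta$ in $D(z_k,\delta)$,
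Gronwall's lemma gives $M_k(\delta)\leq C|f'(z_k)|$. On the other hand, $M_k(2r)\geq1$ and
$\log M_k(4r)\leq r^{\sigma+\varepsilon}$. Hadamard's three circles theorem thus yields
\[
\log M_k(\delta)\geq-\frac{\log(2r/\delta)}{\log2}\log M_k(4r)
\geq-Cr^{\rho+\sigma+2\varepsilon}.
\]
Since $f''(z_k)/f'(z_k)^2=-A(z_k)/f'(z_k)$, we conclude that $\tau(f)\leq\rho+\sigma$.
\end{proof}

\end{document}
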